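# Competitive erosion with c colours: the exponent 1/(2c) and the scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly, Levine and Sarkar proved that two-colour competitive erosion on $\mathbb Z$ colours order $n^{1/4}$ sites, and they found the limit law. They asked whether the order is still $n^{1/4}$ with three colours. We show that with $c$ colours the order is $n^{1/(2c)}$, so it is $n^{1/6}$ for three colours. We extend their limit law for the extent of the cluster on each side to every $c$, and we identify the scaling limit of the whole colouring of a half-line.

## 1. Introduction

Fix $c\ge2$ and start with all sites of $\mathbb Z$ uncoloured. For $n=1,2,\dots$, particle $n$ has colour $n \bmod c$. It performs simple random walk from $0$ until it reaches a nonzero site that does not have its colour. It gives that site its colour and stops.

Let $\sigma_n$ be the configuration after $n$ particles. Let $S_+(n)$ and $S_-(n)$ be the numbers of coloured positive and negative sites, and let $S(n)=S_+(n)+S_-(n)$.

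### Previous results

For $c=2$, Ganguly, Levine and Sarkar [4] proved that $|S_+(n)-S_-(n)|\le1$ and that
$$S(n)/n^{1/4}\Rightarrow C\sqrt{X},\qquad X=\sup\{a:T_a+T'_a\le1\}.$$
Here $T_a,T_a'$ are the hitting times of $a$ by two independent reflected Brownian motions. They also found the joint limit law of the outermost run lengths.

In Section 7.2 of the arXiv version they define the model for general $c$. They ask whether the number of coloured sites is still of order $n^{1/4}$ when $c=3$. To my knowledge, no growth exponent has been established for any $c\ge3$.

### New results

Let $\tanh_c$ be the solution of $y'=1-y^c$ with $y(0)=0$, and put
$$\Psi(u)=\tanh_c(u^2)^c,\qquad u\ge 0.$$
This function increases from $0$ to $1$.

Define a random colouring $\Xi$ of $(0,\infty)$ as follows. Take a Poisson process with intensity measure $d\log\Psi$, and give its points independent uniform colours in $\mathbb Z_c$. Each $u$ takes the colour of the first point to its right, and is uncoloured if there is no such point.

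Let $\mathcal X$ be the space of measurable partial colourings $\xi$ of $(0,\infty)$ whose coloured set has finite measure $|\xi|$, taken modulo null sets. The distance between two colourings is the measure of the set where they differ. This metric space is complete and separable. Define the dilation $(D_t\xi)(u)=\xi(t^{-1/(2c)}u)$.

**Theorem 1.** For every $c\ge3$ there is $\kappa=\kappa(c)\in(0,\infty)$ such that the following hold.

1. Each of $S_\pm(n)/(\kappa n^{1/(2c)})$ converges in distribution, and with all positive moments, to $T^{-1/(2c)}$, where
$$\mathbb E\,e^{-sT}=1-\tanh_c(s^{1/c})^c. \tag{1}$$

2. The colouring $u\mapsto\sigma_n(\lceil\kappa n^{1/(2c)}u\rceil)$ converges in distribution in $\mathcal X$ to a random colouring $\xi$. The law of $\xi$ is characterised by $D_{\mathbf e}\xi\overset d=\Xi$, where $\mathbf e$ is an independent exponential variable of mean one.

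3. The variables $S(n)/n^{1/(2c)}$ are tight in $(0,\infty)$, and $\log S(n)/\log n\to1/(2c)$ almost surely. Moreover,
$$\frac{\mathbb ES(n)}{n^{1/(2c)}}\to\frac{2\kappa}{\Gamma(1+\frac1{2c})}\int_0^\infty(1-\Psi(u))\,du .$$

So the answer to the question in [4] is no. For $c=2$, the right side of (1) is $\operatorname{sech}^2\sqrt s$, which is the Laplace transform of $(T_1+T_1')/2$. Since $X\overset d=(T_1+T_1')^{-1/2}$, the limit law of [4] is exactly the case $c=2$ of (1). The convergence in distribution in part 1 therefore holds for all $c\ge2$.

I do not determine the joint limit law of the two half-lines for $c\ge3$. The metric in part 2 does not detect runs of length $o(n^{1/(2c)})$. The constant $\kappa$ is obtained as a limit and not in closed form.

### Method and credit

The proof in [4] uses a signed sum of positions that moves as a random walk, together with an antisymmetry between the two half-lines. Both are special to two colours.

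Here the starting point is that a single discrepancy between two copies of the process never multiplies, moves as a random walk, and is destroyed by a third colour (Section 2). This lets us erase the negative half-line repeatedly at small cost (Section 3). The resulting renewal processes satisfy an exact recursion with an almost conserved product, which we solve (Sections 4–6).

Changing one site at a time is the idea of path coupling [1]. Comparing with a renewal process and recursing in its size is suggested by the time-scale comparison in [4]. Our recursion is a relative of the nonrigorous renormalisation of random spin chains by Fisher [3] and by Damle and Huse [2], who found the exponent $1/N$ for $N$ types of domain. No result from these papers is used in the proof.

## 2. One discrepancy

From now on $c\ge3$. Colours and congruences are taken modulo $c$. The positive constants $C$ and $b$ depend only on $c$ and may change from line to line.

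Give each particle an infinite simple random walk path. Processes that we compare always use the same paths. Let $H_n$ be the maximum of path $n$ before it hits $-1$, so that $\mathbb P(H_n\ge x)=1/(x+1)$.

We allow general initial configurations, possibly infinite. A configuration at time $n$, meaning just after step $n$, is *admissible* if the sites $1$ and $-1$ do not both have colour $n+1$. The next particle then stops almost surely. Every step leaves its own colour at one of $\pm1$, so steps preserve admissibility. Uncolouring sites also preserves it.

All starting configurations below are admissible. When we restart at a stopping time, we shift all colours so that this time becomes $0$.

Let $A_x$ be the set of $n\ge1$ such that particle $n$ visits $x$, including the case where it stops there. For $x\ge2$, admissibility gives
$$n\in A_x\iff 1,\dots,x-1\text{ have colour }n\text{ just before step }n,\text{ and }H_n\ge x. \tag{2}$$

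A configuration at time $n$ is *$x$-flat* if $1,\dots,x-1$ all have colour $n$. It is *$x$-fresh* if in addition all negative sites are uncoloured. After a step in $A_x$, the configuration is $(x+1)$-flat.

Let $\sigma^*$ have colour $0$ on all positive sites and no coloured negative sites. At time $0$ it is $x$-fresh for every $x$.

**Lemma 2.** Let $x\ge2$. From any admissible start, $A_x$ is almost surely infinite and $\min A_x$ has finite mean. From $\sigma^*$, the variable $\min A_x$ takes each residue with positive probability. These statements remain true if negative sites are uncoloured from time to time.

*Proof.* Fix a colour $k$. Make particle $1$ begin with a step to the left. Make each later particle of colour $k$ begin with $x$ steps to the right, and every other particle begin with a step to the left.

Successive particles sent left have indices differing by $1$ or $2$, so their colours differ. Hence all of them except possibly the first stop at $-1$. The particles of colour $k$ lengthen the run of colour $k$ starting at site $1$ until one of them visits $x$. This happens by time $cx+1$.

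The probability of this scenario is bounded below uniformly in the start, which proves the first claim. From $\sigma^*$, particle $1$ also stops at $-1$, so $\min A_x\equiv k$ in this scenario. ∎

**Lemma 3.** Run two copies from admissible configurations that differ only at the site $y$. At all times they differ in at most one site, called the *discrepancy*.

Let $r$ be the probability that the discrepancy ever changes sign. If $x\ge2$ and $y<x$, then
$$\mathbb E|A_x\triangle A_x'|\le\frac{(y+1)_++6r}{x+1}, \tag{3}$$
and the discrepancy can enter $[x,\infty)$ only at a step in $A_x\triangle A'_x$.

The same holds for the *sink dynamics* on $(-x,x)$, in which particles are discarded on reaching $\pm x$.

*Proof.* Suppose the discrepancy is at $d$ before step $n$. There are three cases.

- If the particle does not reach $d$, the discrepancy stays where it is.
- If it reaches $d$ and neither copy has colour $n$ there, the copies coalesce.
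- Otherwise it stops at $d$ in one copy, which makes the copies agree at $d$. In the other copy it walks on, and its stopping site is the new discrepancy. If it is discarded, the copies coalesce.

Call the third case a *move*. In a move from $d>0$, the sites $1,\dots,d$ have colour $n$ in the copy where the particle walks on. So $-1$ does not have colour $n$, and the new position is either larger than $d$ or equal to $-1$. The case $d<0$ is symmetric. Call a move that changes sign a *crossing*.

Consider a crossing to $-1$ at a step $n\ge2$. In the copy where the particle walks on, site $1$ had colour $n$, so particle $n-1$ ended on the left. Thus $-1$ had colour $n-1$ in both copies. After the crossing, the two colours at $-1$ are $n-1$ and $n$.

Since $c\ge3$, the colour $n+1$ differs from both. With probability $1/2$, particle $n+1$ steps to $-1$ and the copies coalesce. The same applies to crossings to $1$. Hence the expected number of crossings is at most $r(1+1+\frac12+\frac14+\cdots)=3r$.

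By (2), $n\in A_x\triangle A_x'$ exactly when step $n$ is a move from some $d\in[1,x-1]$ in which the continuing particle visits $x$. This happens at most once during each stay of the discrepancy on the positive side.

During a stay that begins at $d_0<x$, the pieces of path that carry the discrepancy form an initial segment of a simple random walk from $d_0$. This walk must reach $x$ before $-1$, which has probability $(d_0+1)/(x+1)$. Every stay that follows a crossing has $d_0=1$. This gives (3). The statement about entering $[x,\infty)$ follows from the description of moves. ∎

Applying the first assertion one site at a time gives the following.

> **Contraction.** Uncolouring $k$ sites changes each later configuration in at most $k$ sites.

## 3. Erasing the negative half-line

For $0<z<1$, let $\zeta$ be an independent time with $\mathbb P(\zeta\ge n)=z^n$ for $n\ge0$. Put
$$N_x=|A_x\cap[1,\zeta]|,\qquad M_x=M_x(z)=1+\sup_{\sigma\ x\text{-flat}}\mathbb E^\sigma N_x\quad(x\ge2).$$
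The functions $z\mapsto\mathbb E^\sigma N_x$ have derivative at most $(1-z)^{-2}$, so $M_x$ is continuous in $z$. By Lemma 2 it increases from $1$ to $\infty$.

Restarting at $\min A_x$ gives, for every admissible $\sigma$,
$$\mathbb E^\sigma N_x\le\mathbb P^\sigma(N_x\ge1)\,M_x\le M_x. \tag{4}$$
By reflection, $\mathbb E^\sigma N_{-x}\le M_x$ as well.

**Lemma 4.** There is a constant $K$ such that the following hold for $x\ge K$.

(a) From any $x$-flat start, $\mathbb P(N_x=0)\le C/x+C/M_x$.

(b) If $M_x(z)\ge Kx$, then $\mathbb E\min A_x\le2/(1-z)$ from any admissible start.

(c) From any admissible start, the expected number of particles that visit $-x$ up to time $\min A_x$ is at most $2Kx$.

*Proof.* We first compare with the sink dynamics. In hybrid $i$, the first $i$ particles to visit $\pm x$ behave normally, and later ones are discarded there. By admissibility, a particle that visits $x$ stops either in $[x,\infty)$ or at $-1$, and symmetrically for $-x$.

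So after the $i$th such particle, hybrids $i-1$ and $i$ both follow the sink dynamics. Inside $(-x,x)$ they differ at most at one of the sites $\pm1$. The expected number of such particles up to time $\zeta$ is at most $2M_x$. Summing (3) over $i$ shows that passing to the sink dynamics changes $\mathbb E^\sigma N_x$ by at most $CM_x/x$.

Now compare two starts $\sigma,\sigma'$ under the sink dynamics. Uncolour the sites of $(-x,x)$ where they differ, one at a time, and then recolour them one at a time. All intermediate configurations are admissible. By (3), a negative site costs at most $C/x$ and a positive site costs at most $C$. Hence, for the original dynamics,
$$|\mathbb E^\sigma N_x-\mathbb E^{\sigma'}N_x|\le\begin{cases}C(1+M_x/x)&\text{if both starts are }x\text{-flat},\\ C(x+M_x/x)&\text{in general.}\end{cases}$$
Take the supremum over $x$-flat $\sigma'$ and use (4). The first bound gives (a). The second shows, for $K$ large, that $\mathbb P^\sigma(N_x\ge1)\ge1/2$ for all admissible $\sigma$ whenever $M_x\ge Kx$.

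For such a $z$, cut time into consecutive blocks whose lengths are independent copies of $\zeta$. The number of blocks needed to see a visit to $x$ has mean at most $2$. This gives (b). Choosing $z$ with $M_x=Kx$ and using $\mathbb E^\sigma N_{-x}\le M_x$ gives (c). ∎

To *wipe* a configuration means to uncolour all its negative sites. Let $\theta_\ell=\min A_\ell$ from an $\ell$-fresh start. Its law does not depend on which $\ell$-fresh start is used.

**Proposition 5.** There is a constant $C$ such that the following holds for large $\ell$, with $\varepsilon_\ell=C\ell^{-1/6}$. Run two copies from the same $\ell$-fresh start, and wipe the second copy once, just after step $\theta_\ell$. Then
$$\mathbb E|A_x\triangle A'_x|\le\varepsilon_\ell\quad(x\ge\ell),\qquad \mathbb E\sup_n\#\{x\ge\ell:\sigma_n(x)\ne\sigma_n'(x)\}\le\varepsilon_\ell .$$

*Proof.* For $y\ge1$, a *$y$-pair* consists of two admissible configurations that differ only at $y$, one of which is uncoloured on $[y,\infty)$. Let $r_y$ be the supremum of the crossing probability $r$ over all $y$-pairs.

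At time $\theta_\ell$ the coloured negative sites form an interval $[-W,-1]$, possibly empty. Uncolour them one at a time, starting from $-W$. Consecutive configurations are reflected $y$-pairs. By Lemma 3, both expectations in the proposition are at most $6\ell^{-1}\mathbb E\sum_{y=1}^Wr_y$. So it suffices to prove
$$\mathbb E\sum_{y=1}^Wr_y\le C\Lambda,\qquad\text{where }\Lambda=\ell^{5/6}. \tag{5}$$

Choose $z$ with $M_\ell(z)=\ell^{1/6}$, and put $m=\lceil\ell^{1/2}\rceil$. Let $y_0$ be the least integer $y_0\ge\Lambda$ with $M_{y_0}\le\Lambda$. Then $y_0\le\ell$.

**Step 1: $\mathbb E(W-y_0)_+\le C\Lambda$.** On $\{\theta_\ell\le\zeta\}$ we have $(W-y_0)_+\le N_{-y_0}$, and $\mathbb EN_{-y_0}\le\Lambda$.

The event $\{\zeta<\theta_\ell\}$ has probability at most $C\ell^{-1/6}$, by Lemma 4(a). On this event $W\le\ell+N_{-\ell}+N'$, where $N'=|A_{-\ell}\cap(\zeta,\theta_\ell]|$. We have $\mathbb EN_{-\ell}\le\ell^{1/6}$. By Lemma 4(c) applied at time $\zeta$, the conditional mean of $N'$ is at most $2K\ell$. These bounds prove Step 1.

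**Step 2: $r_y\le C\ell^{-1/6}$ for $\Lambda\le y<y_0-m$.** Take a $y$-pair, and follow the copy that starts uncoloured on $[y,\infty)$. Let $n_i=\min A_{y+i}$ in this copy.

At step $n_0$ the copies coalesce, unless $n_0$ is the colour of $y$ in the other copy. In that case the discrepancy crosses with probability $1/(y+2)$. Otherwise we obtain a $(y+1)$-pair whose extra site has colour $n_0$. Iterating,
$$r\le m/y+\mathbb P(n_0\equiv n_1\equiv\dots\equiv n_m). \tag{6}$$

Restart this copy at $n_0$. So now $n_0=0$, the sites $1,\dots,y$ have colour $0$, and $(y,\infty)$ is uncoloured. At time $n_{i-1}$ the configuration is $(y+i)$-flat, and $M_{y+i}>\Lambda$ for $1\le i\le m$. Lemma 4(a) gives
$$\mathbb P(n_m>\zeta)\le Cm/\Lambda. \tag{7}$$

Let $\mathcal E_i=\{n_0\equiv\dots\equiv n_i\equiv0,\ n_i\le\zeta\}$. Define hybrid $i$ by giving colour $0$ to all sites beyond $y+i$ just after step $n_i$. Let $A^{(i)}_\ell$ be its set of particles visiting $\ell$, and put
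$$h_i=\mathbb E\big[\mathbf 1_{\mathcal E_i}\,|A^{(i)}_\ell\cap(n_i,\zeta]|\big].$$

Hybrids $i-1$ and $i$ agree below $y+i$ until step $n_i$. On $\mathcal E_i$, particle $n_i$ of hybrid $i-1$ finds the whole positive half-line in its own colour, so it stops at $-1$. On the way it visits $\ell$ with conditional probability $(y+i+1)/(\ell+1)$. After this step, the two hybrids differ only at $-1$. By (3),
$$h_{i-1}\ge h_i+\mathbb P(\mathcal E_i)\,\frac{(y+i+1)-6}{\ell+1}.$$
Summing over $i$ and using (4),
$$\ell^{1/6}=M_\ell\ge h_0\ge \mathbb P(\mathcal E_m)\,\frac{m\Lambda}{2\ell}.$$
Hence $\mathbb P(\mathcal E_m)\le2\ell^{-1/6}$. Together with (6) and (7), this proves Step 2.

Finally, use $r_y\le1$ for the values of $y$ not covered by Step 2. The left side of (5) is then at most $\Lambda+C\ell^{5/6}+(m+1)+\mathbb E(W-y_0)_+\le C\Lambda$. ∎

## 4. The renewal recursion

The *$\ell$-wiped process* is the process that is wiped after every step in $A_\ell$. In this section $\ell$ is large.

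Let $x\ge\ell$. In the $\ell$-wiped process the configuration is $x$-fresh after each step in $A_x$, and no particle reaches $[x,\infty)$ before the next such step. So from an $x$-fresh start, $\{0\}\cup A_x$ is a renewal set. Let $\theta_{\ell,x}$ have the law of its gaps, and define
$$\phi_{\ell,x}(w)=1-\mathbb Ew^{\theta_{\ell,x}},\qquad U_{\ell,x}=1/\phi_{\ell,x}.$$
For $|w|<1$ we have $U_{\ell,x}(w)=1+\mathbb E\sum_{n\in A_x}w^n$. Note that $\theta_{\ell,\ell}\overset d=\theta_\ell$. We write a single index when $x=\ell$, as in $U_\ell=U_{\ell,\ell}$.

**Lemma 6.** Run the original process and the $\ell$-wiped process from the same $\ell$-fresh start. Each of the following has mean at most $\varepsilon_\ell U_\ell(z)$:

- for a given $x\ge\ell$, the number of particles $n\le\zeta$ that visit $x$ in exactly one of the two processes;
- the number of sites in $[\ell,\infty)$ at which the two processes differ at time $\zeta$.

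*Proof.* Let $0=s_0<s_1<\cdots$ be the elements of $\{0\}\cup A_\ell$ in the wiped process. Let hybrid $i$ perform only the first $i$ wipes. Hybrids $i$ and $i+1$ agree up to time $s_i$, and at that time they are $\ell$-fresh. Apply Proposition 5 at time $s_i$ and sum over $i$, using $\sum_{i\ge0}\mathbb P(s_i\le\zeta)=U_\ell(z)$. ∎

Below, $\omega$ always denotes a $c$th root of unity. Put $\rho_x=(x+1)/(x+2)$ and
$$f_{\ell,x}(z)=\mathbb E[z^{\theta_{\ell,x}};\,\theta_{\ell,x}\equiv0]=1-\frac1c\sum_\omega\phi_{\ell,x}(\omega z). \tag{8}$$

Start the wiped process from $\sigma^*$. By (2), an element $n$ of $A_x$ belongs to $A_{x+1}$ exactly when it is congruent to the preceding element of $\{0\}\cup A_x$ and $H_n\ge x+1$. Given the earlier paths and $H_n\ge x$, the last event has probability $\rho_x$. Hence
$$U_{\ell,x+1}(\omega z)=1+\rho_x\,f_{\ell,x}(z)\,U_{\ell,x}(\omega z). \tag{9}$$
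By Lemma 2, $\phi_{\ell,x}(\omega)\ne0$ for $\omega\ne1$. So for these $\omega$, (9) also holds at $z=1$.

We use the following elementary facts about $\phi(w)=1-\mathbb Ew^\theta$ and $U=1/\phi$, for $0\le z'\le z\le1$:
$$|\phi(\omega z')-\phi(\omega z)|\le\phi(z'),\qquad \operatorname{Re}\phi(\omega z)\ge\tfrac12\operatorname{Re}\phi(\omega), \tag{10}$$
$$\operatorname{Re}U(\omega z)\ge\tfrac12\quad(\omega z\neq 1),\qquad |\arg U(\omega)|\le\frac\pi2-\frac\pi c\quad(\omega\ne1). \tag{11}$$
The first is the triangle inequality. The second follows from $1-t\cos\alpha\ge\frac12(1-\cos\alpha)$ for $t\in[0,1]$. The third holds because $|1-\phi|\le1$. The last holds because every nonzero $1-\omega^k$ lies in that sector.

Also $f_{\ell,x}(z)\ge f_{\ell,x}(1)-\phi_{\ell,x}(z)$. So (9) gives, for $z<1$,
$$U_{\ell,x}(z)\ge\beta_{\ell,x}U_\ell(z),\qquad\text{where }\ \beta_{\ell,x}=\prod_{y=\ell}^{x-1}\rho_yf_{\ell,y}(1). \tag{12}$$

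The next lemma allows us to change the level at which we wipe.

**Lemma 7.** Fix $\beta>0$. If $\ell$ is large in terms of $\beta$, and $x\ge\ell$ satisfies $\beta_{\ell,x}\ge\beta$, then
$$U_x(\omega z)=\big(1+O_\beta(\ell^{-1/12})\big)\,U_{\ell,x}(\omega z),$$
uniformly in $\omega$ and $z\in(0,1]$ with $\omega z\ne1$.

*Proof.* Compare both the $\ell$-wiped and the $x$-wiped process with the original process, all started from $\sigma^*$. For $z<1$, Lemma 6 and (12) give
$$|U_x(\omega z)-U_{\ell,x}(\omega z)|\le\varepsilon_\ell\big(\beta^{-1}U_{\ell,x}(z)+U_x(z)\big).$$
Write $\phi=\phi_{\ell,x}$ and $\tilde\phi=\phi_x$. The case $\omega=1$ shows that $\frac12\le\tilde\phi(z)/\phi(z)\le2$. So, with $\eta=C_\beta\ell^{-1/12}$,
$$\left|\frac{\phi(\omega z)}{\tilde\phi(\omega z)}-1\right|\le\eta^2\,\frac{|\phi(\omega z)|}{\phi(z)}\qquad(z<1). \tag{13}$$
If $\phi(z)\ge\eta|\phi(\omega z)|$, this proves the claim.

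Otherwise, which includes the case $z=1$, choose $z'<z$ with $\phi(z')=\eta|\phi(\omega z)|$. This is possible because $\phi(0)=1$. By (10), replacing $z$ by $z'$ changes each of $\phi(\omega z)$ and $\tilde\phi(\omega z)$ by at most $2\eta|\phi(\omega z)|$. At $z'$, the right side of (13) is at most $2\eta$. The claim follows. ∎

**Lemma 8.** For large $\ell$, all $x\ge\ell$, all $\omega\ne1$ and all $z\in(0,1]$,
$$\operatorname{Re}U_{\ell,x}(\omega)\ge bx,\qquad|U_\ell(\omega z)|\le C\ell .$$

*Proof.* **Step 1: $\limsup_\ell f_\ell(1)>0$.** Let $\pi_\ell$ be the law of $\theta_\ell \bmod c$, so that $\pi_\ell(0)=f_\ell(1)$.

Start from $\sigma^*$ and wipe once, after step $\theta_\ell$. The configuration is then $(\ell+1)$-fresh. Unless $\theta_\ell\equiv0$, site $\ell+1$ has not yet been visited. By Proposition 5, the wipe changes $A_{\ell+1}$ with probability at most $\varepsilon_\ell$. Therefore
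$$\|\pi_{\ell+1}-\pi_\ell*\pi_{\ell+1}\|_{TV}\le\pi_\ell(0)+\varepsilon_\ell .$$

Suppose that $\pi_\ell(0)\to0$. Along a subsequence, $\pi_{\ell+i}\to\nu_i$ for every $i\ge0$, with $\nu_i(0)=0$ and $\nu_i*\nu_{i+1}=\nu_{i+1}$. Let $J_i$ be the subgroup generated by the support of $\nu_i$. The support of $\nu_{i+1}$ is a union of cosets of $J_i$ and does not contain $0$. So $J_{i+1}\supsetneq J_i$ for all $i$, which is impossible in $\mathbb Z_c$.

**Step 2: the lower bound.** Let $g_{\ell,x}=\min_{\omega\ne1}\operatorname{Re}U_{\ell,x}(\omega)$. By the sector bound in (11), Lemma 7 also gives $g_x=(1+O_\beta(\ell^{-1/12}))g_{\ell,x}$ when $\beta_{\ell,x}\ge\beta$.

By Step 1 there is $\delta>0$ with $f_\ell(1)\ge\delta$ for arbitrarily large $\ell$. For such $\ell$, (9) and (11) give $g_{\ell,\ell+1}\ge1+\delta/4$, and so $g_{\ell+1}\ge1$. Thus $g_\ell\ge1$ for arbitrarily large $\ell$.

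By (8), $f_{\ell,x}(1)\ge1-\frac{c-1}{c\,g_{\ell,x}}$. Then (9) gives
$$g_{\ell,x+1}\ge\rho_x\,g_{\ell,x}+\frac1c .$$
By induction on $x$, whenever $1\le h\le\min(g_\ell,\ell/(2c))$ we have
$$g_{\ell,x}\ge h+\frac{x-\ell}{2c}\qquad\text{for all }x\ge\ell. \tag{14}$$
Indeed, the right side is at most $x/(2c)$, so multiplying it by $\rho_x$ lowers it by at most $1/(2c)$.

For such $h$ and $\ell\le x\le\ell':=\ell+6ch$, we have $x\le4\ell$ and
$$\beta_{\ell,x}\ge\frac14\Big(1-\frac{c-1}{ch}\Big)^{6ch}\ge\frac14\,c^{-6c}.$$
So $g_x\ge\frac12g_{\ell,x}$ on this range, once $\ell$ exceeds a threshold depending only on $c$. In particular $g_x\ge h/2$ there. If $h$ is an integer, we also get $2h\le\min(g_{\ell'},\ell'/(2c))$.

Start from a large $\ell$ with $g_\ell\ge1$ and $h=1$, and iterate $(\ell,h)\mapsto(\ell+6ch,2h)$. This gives $g_x\ge bx$ for all large $x$, where we may take $b\le1/(2c)$. Now (14) with $h=b\ell$ proves the lower bound.

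It follows that $f_{\ell,x}(1)\ge1-C/x$, and hence
$$\beta_{\ell,x}\ge(\ell/x)^C. \tag{15}$$
So Lemma 7 applies whenever $\ell\le x\le2\ell$.

**Step 3: the upper bound.** Since $f_{\ell,x}\le1$, (9) gives
$$(x+1)|U_{\ell,x}(\omega)|\le(\ell+1)|U_\ell(\omega)|+Cx^2 .$$
Take $\ell=\lceil x/2\rceil$ and use Lemma 7. For large $x$ we get $|U_x(\omega)|/x\le\frac12|U_\ell(\omega)|/\ell+C$. Hence $|U_x(\omega)|\le Cx$. Finally, (10) and (11) give $|\phi_\ell(\omega z)|\ge b|\phi_\ell(\omega)|$, which extends the bound to all $z$. ∎

Combining Lemma 8 with (10), (12) and (15), we have for every $\omega$, including $\omega=1$,
$$|\phi_{\ell,x}(\omega z)|\le\Phi_x:=C/x+(x/\ell)^C\phi_\ell(z). \tag{16}$$

### An almost conserved product

Fix $\ell$ and $z<1$, and put
$$G_x^\omega=(x+1)U_{\ell,x}(\omega z),\qquad Q_{\ell,x}(z)=\prod_\omega|G_x^\omega| .$$
The recursion (9) becomes
$$G^\omega_{x+1}=(x+2)+f_{\ell,x}(z)\,G_x^\omega. \tag{17}$$
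By (8),
$$\frac{G^\omega_{x+1}}{G^\omega_x}-1=\frac{x+2}{x+1}\,\phi_{\ell,x}(\omega z)-\frac1c\sum_{\omega'}\phi_{\ell,x}(\omega'z).$$
Each of these $c$ numbers is $O(\Phi_x)$, but their sum is only $O(\Phi_x/x)$. Therefore, when $\Phi_x\le1/10$,
$$\left|\log\frac{Q_{\ell,x+1}(z)}{Q_{\ell,x}(z)}\right|\le C\Big(\Phi_x^2+\frac{\Phi_x}x\Big). \tag{18}$$

**Lemma 9.** We have $\mathbb E\theta_\ell\asymp\ell^{2c-1}$. There is $q\in(0,\infty)$ such that $(1-z)Q_\ell(z)\to q$ whenever $\ell\to\infty$ and $(1-z)\ell^{2c}\to0$.

*Proof.* Suppose $\phi_\ell(z)\le1/\ell$ and $\ell\le x\le2\ell$. Then (16), (18) and Lemma 7 give $|\log(Q_x(z)/Q_\ell(z))|\le C\ell^{-1/12}$. Summing over dyadic scales, we obtain for large $\ell_0\le\ell$:
$$\left|\log\frac{Q_\ell(z)}{Q_{\ell_0}(z)}\right|\le C\ell_0^{-1/12}\qquad\text{if }\phi_j(z)\le1/j\text{ for all }j\in[\ell_0,\ell]. \tag{19}$$

By Lemma 2,
$$q_\ell:=\lim_{z\uparrow1}(1-z)Q_\ell(z)=\frac{(\ell+1)^c}{\mathbb E\theta_\ell}\prod_{\omega\ne1}|U_\ell(\omega)|$$
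is positive and finite. Letting $z\uparrow1$ in (19) shows that $\log q_\ell$ is a Cauchy sequence. So $q_\ell\to q\in(0,\infty)$. Lemma 8 now gives $\mathbb E\theta_\ell\asymp\ell^{2c-1}$.

Finally, $\phi_j(z)\le(1-z)\mathbb E\theta_j\le C(1-z)j^{2c-1}$. So the condition in (19) eventually holds when $(1-z)\ell^{2c}\to0$. Take this limit with $\ell_0$ fixed, and then let $\ell_0\to\infty$. ∎

We define $\kappa=(2c)^{1/2}q^{1/(2c)}$.

## 5. The colouring at a geometric time

**Proposition 10.** Start the original process with all sites uncoloured. Let $z\uparrow1$ and $L=\kappa(1-z)^{-1/(2c)}$. Then $u\mapsto\sigma_\zeta(\lceil Lu\rceil)$ converges in distribution in $\mathcal X$ to $\Xi$.

*Proof.* Let $\ell=\lfloor L/\log L\rfloor$. By Lemma 9,
$$Q_\ell(z)^{1/c}\sim L^2/(2c).$$
We have $\phi_\ell(z)\le(1-z)\mathbb E\theta_\ell=o(1/\ell)$. So Lemma 8 and (16) give $|U_\ell(\omega z)|\asymp\ell$ for $\omega\ne1$. It follows that
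$$U_\ell(z)\asymp L(\log L)^{2c-1},\qquad a_\omega:=\frac{U_\ell(\omega z)}{U_\ell(z)}\to0\quad(\omega\ne1). \tag{20}$$
We also set $a_1=1$. By (11), $\operatorname{Re}a_\omega>0$.

**Step 1: reduction to the wiped process.** Let $\sigma^\circ$ have colour $0$ on $[1,\ell]$ and be uncoloured elsewhere. By contraction, starting from $\sigma^\circ$ changes the configuration at time $\zeta$ in at most $\ell$ sites.

By Lemma 6 and (20), passing to the $\ell$-wiped process then changes an expected number of at most $\ell+\varepsilon_\ell U_\ell(z)=o(L)$ positive sites. So it suffices to prove the proposition for the $\ell$-wiped process started from $\sigma^\circ$.

**Step 2: solving the recursion.** Put $B_x=G^1_\ell\prod_{y=\ell}^{x-1}f_{\ell,y}(z)$. The solution of (17) is
$$G^\omega_x=B_x(a_\omega+t_x),\qquad t_\ell=0,\qquad t_{x+1}-t_x=\frac{x+2}{B_{x+1}}. \tag{21}$$
Let $\Pi(t)=\prod_\omega|a_\omega+t|^{1/c}$, which is increasing on $[0,\infty)$.

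Fix $u>0$. For $\ell\le x\le2uL$ and $L$ large, (16) gives $\Phi_x\le(\log L)^C/L$. So the sum of the right sides of (18) over this range tends to $0$. Uniformly on this range, we therefore have
$$B_x\Pi(t_x)=Q_{\ell,x}(z)^{1/c}\sim\frac{L^2}{2c},\qquad\frac{B_{x+1}}{B_x}\to1 .$$
Hence $\int_{t_x}^{t_{x+1}}dt/\Pi(t)\sim2c(x+2)/L^2$ uniformly. Summing,
$$\int_0^{t_x}\frac{dt}{\Pi(t)}\to cu^2\qquad\text{when }x/L\to u .$$

The function $\Pi(t)$ is at least $t^{(c-1)/c}(1+t)^{1/c}$, and converges to it pointwise by (20). Dominated convergence and the substitution $v^c=s/(1+s)$ give, for each fixed $t$,
$$\int_0^t\frac{ds}{\Pi(s)}\to\int_0^t\frac{ds}{s^{(c-1)/c}(1+s)^{1/c}}=c\int_0^{(t/(1+t))^{1/c}}\frac{dv}{1-v^c}.$$
The right side is a continuous increasing bijection of $[0,\infty)$. By the definition of $\tanh_c$, we conclude that when $x/L\to u$,
$$\frac{t_x}{1+t_x}\to\Psi(u),\qquad\chi_x^\omega:=\frac{U_{\ell,x}(\omega z)}{U_{\ell,x}(z)}=\frac{a_\omega+t_x}{1+t_x}\to\Psi(u)\quad(\omega\ne1). \tag{22}$$

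**Step 3: the rightmost coloured site.** Let $\tau_j$ be the time at which site $j$ is first coloured, with $\tau_\ell=0$. At time $\tau_{j-1}$ the configuration is $j$-fresh. So the increments $\tau_j-\tau_{j-1}$ are independent, with the laws of $\theta_{\ell,j}$.

By (17) and (21),
$$\mathbb E(\omega z)^{\theta_{\ell,x+1}}=1-\frac{x+2}{G^\omega_{x+1}}=\frac{a_\omega+t_x}{a_\omega+t_{x+1}}.$$
Multiplying these identities gives
$$\mathbb E(\omega z)^{\tau_j}=\frac{a_\omega}{a_\omega+t_j}. \tag{23}$$
Let $R$ be the rightmost coloured site at time $\zeta$. Then $\mathbb P(R\ge j)=\mathbb Ez^{\tau_j}=1/(1+t_j)$. By (22),
$$\mathbb P(R\le uL)\to\Psi(u)=\mathbb P(|\Xi|\le u). \tag{24}$$

**Step 4: the colours.** For $x\ge\ell$ and an $(x+1)$-fresh start of the wiped process, put
$$p_x(n)=\mathbb P\big(n\in\{0\}\cup A_x,\ A_{x+1}\cap[1,n]=\emptyset\big).$$
Splitting at the last element of $\{0\}\cup A_{x+1}$ not exceeding a given time shows that
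$$\sum_{n\ge0}p_x(n)w^n=U_{\ell,x}(w)/U_{\ell,x+1}(w). \tag{25}$$

On the event $\{R=j\}$, let $\lambda_x$ be the last element of $\{0\}\cup A_x$ not exceeding $\zeta$, for $\ell\le x\le j$. Put $\lambda_{j+1}=\tau_j$. The colour of $x$ at time $\zeta$ is $\lambda_x$.

Prescribe the values of $\lambda_{j+1}\le\lambda_j\le\dots\le\lambda_\ell$, and apply the Markov property at these deterministic times. At time $\lambda_{x+1}$ the configuration is $(x+1)$-fresh. We get
$$\mathbb P\big(R=j,\ \tau_j=n,\ \lambda_x-\lambda_{x+1}=n_x\text{ for }\ell\le x\le j\big)=z^n\,\mathbb P(\tau_j=n)\,\phi_\ell(z)\prod_{x=\ell}^jz^{n_x}p_x(n_x).$$
The factor $\phi_\ell(z)=\mathbb P(\theta_\ell>\zeta)$ accounts for the time after $\lambda_\ell$.

Thus, given $R=j$, the time $\tau_j$ and the differences $\lambda_x-\lambda_{x+1}$ are independent. By (23) and (25), for $\omega\ne1$ and $\ell\le x\le x'\le j$,
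$$\mathbb E[\omega^{\tau_j}\mid R=j]=\frac{a_\omega}{\chi_j^\omega},\qquad\mathbb E[\omega^{\lambda_x-\lambda_{x'}}\mid R=j]=\frac{\chi^\omega_x}{\chi^\omega_{x'}}.$$

Fix $0<u_1<\dots<u_k$ and let $x_i=\lceil Lu_i\rceil$. Condition on $R=j\ge x_k$, and note that $|\chi_j^\omega|\ge t_{x_k}/(1+t_{x_k})$. By (20) and (22), the following hold uniformly in $j$:

- The colour at $x_k$ is asymptotically uniform.
- The colour differences between $x_i$ and $x_{i+1}$ are independent of each other and of the colour at $x_k$.
- Every nontrivial Fourier coefficient of the $i$th difference tends to $\Psi(u_i)/\Psi(u_{i+1})$.

The colouring $\Xi$ has exactly this limiting description, given the position of its last point beyond $u_k$. Indeed, $\Psi(u_i)/\Psi(u_{i+1})$ is the probability that there is no Poisson point in $[u_i,u_{i+1})$. If there is such a point, the colour at $u_i$ is a new uniform colour. Together with (24), this proves convergence of the finite-dimensional distributions.

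**Step 5: convergence in $\mathcal X$.** Let $\xi_z$ be the rescaled colouring. Define its discretisation by $\xi_z^{(k)}(u)=\xi_z(\lceil ku\rceil/k)$ for $u\le k$, with no colour for $u>k$. Define $\Xi^{(k)}$ in the same way. By Step 4, $\xi_z^{(k)}\Rightarrow\Xi^{(k)}$.

By Step 4 and bounded convergence, the expected measure of $\{u\le k:\xi_z(u)\ne\xi^{(k)}_z(u)\}$ tends to the same quantity for $\Xi$. The expected distance between $\Xi$ and $\Xi^{(k)}$ tends to $0$ as $k\to\infty$, because $\Xi$ is locally constant off a countable set and $\mathbb E|\Xi|<\infty$. Finally, $\mathbb P(R>kL)\to1-\Psi(k)$, which also tends to $0$ as $k\to\infty$. Hence $\xi_z\Rightarrow\Xi$. ∎

## 6. Proof of Theorem 1

Write $\alpha=1/(2c)$.

### Tail bound

Take $z=e^{-1/n}$, so that $\mathbb P(\zeta\ge n)=1/e$. By monotonicity and reflection,
$$\mathbb P(S(n)\ge k)\le2e\,\mathbb P(S_+(\zeta)\ge k/2).$$
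By Proposition 10, the right side is at most $1/2$ when $k=\lceil Cn^\alpha\rceil$, for a suitable $C$.

Now compare with a copy in which all sites are uncoloured at the first time $S$ reaches $(j-1)k$. Contraction and induction give $\mathbb P(S(n)\ge jk)\le\mathbb P(S(n)\ge k)^j$. Therefore
$$\mathbb P(S(n)\ge t\,n^\alpha)\le Ce^{-bt}\qquad(n\ge1,\ t\ge0). \tag{26}$$

### Part 2

For real $N\ge1$ and $t>0$, let
$$\xi_{N,t}(u)=\sigma_{\lfloor Nt\rfloor}(\lceil\kappa N^\alpha u\rceil),$$
and let $\mu_{N,t}$ be its law. For $s>0$, the time $\lfloor N\mathbf e/s\rfloor$ has the law of $\zeta$ with $z=e^{-s/N}$. The map $(t,\xi)\mapsto D_t\xi$ is continuous, so Proposition 10 gives
$$\int_0^\infty se^{-st}\mu_{N,t}\,dt\ \Rightarrow\ \operatorname{Law}(D_{1/s}\Xi)\qquad(N\to\infty). \tag{27}$$

We next show that $\mu_{N,t}$ is asymptotically equicontinuous in $t$. Given $m\ge0$, uncolour all sites at time $c\lfloor m/c\rfloor$ and run $n$ more steps. This produces a copy of $\sigma_n$. By contraction, it differs from $\sigma_{n+m}$ in at most $S(m)+c$ sites. By (26), the bounded-Lipschitz distance satisfies
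$$d_{BL}(\mu_{N,t},\mu_{N,t'})\le C\big(|t-t'|+1/N\big)^\alpha. \tag{28}$$

Let $N\to\infty$ along any sequence. The laws of $\xi_{N,\mathbf e}$ are tight by (27), and they remain tight after conditioning on $\mathbf e\in[t,t+\delta]$. By (28), these conditioned laws are within $C(\delta+1/N)^\alpha$ of $\mu_{N,t}$. Since $\delta$ is arbitrary, the sequence $(\mu_{N,t})_N$ is totally bounded. It is therefore relatively compact, because $\mathcal X$ is complete and separable.

By (28) and a diagonal argument, there is a subsequence along which $\mu_{N,t}\Rightarrow\mu_t$ for all $t>0$, with $\mu_t$ continuous in $t$. By (27),
$$\int_0^\infty se^{-st}\mu_t\,dt=\operatorname{Law}(D_{1/s}\Xi)\qquad\text{for all }s>0. \tag{29}$$
Test (29) against bounded continuous functions. Uniqueness of Laplace transforms shows that it determines $(\mu_t)$. So $\mu_{N,t}\Rightarrow\mu_t$ without passing to a subsequence.

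Let $\xi$ have law $\mu_1$. Since $\xi_{N,t}=D_t\xi_{Nt,1}$, the measure $\mu_t$ is the law of $D_t\xi$. Then (29) with $s=1$ says that $D_{\mathbf e}\xi\overset d=\Xi$. Conversely, this identity implies (29) for all $s$ by dilation, so it characterises the law of $\xi$. This proves part 2.

### Part 1

The map $\xi\mapsto|\xi|$ is continuous, so $S_+(n)/(\kappa n^\alpha)\Rightarrow|\xi|$. We have $\mathbf e^\alpha|\xi|\overset d=|\Xi|$, and hence $0<|\xi|<\infty$ almost surely. Put $T=|\xi|^{-2c}$. Then
$$\mathbb E\,e^{-u^{2c}T}=\mathbb P(\mathbf e^\alpha|\xi|>u)=1-\Psi(u),$$
which is (1). The moments converge by (26). The statement for $S_-$ follows by reflection.

### Part 3

Tightness in $(0,\infty)$ follows from part 1. So does the formula for the mean, since
$$\Gamma(1+\alpha)\,\mathbb E|\xi|=\mathbb E|\Xi|=\int_0^\infty(1-\Psi(u))\,du .$$

By (26) and the Borel–Cantelli lemma, $S(n)=O(n^\alpha\log n)$ almost surely.

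For the matching lower bound, apply Lemma 6 from $\sigma^*$. For large $x$ it gives
$$M_x(z)\ge(1-\varepsilon_x)U_x(z)\ge\frac1{2(1-z)\,\mathbb E\theta_x}.$$
Choose $1-z=1/(2Kx\,\mathbb E\theta_x)$. Lemmas 4(b) and 9 then give $\mathbb E\min A_x\le Cx^{2c}$ from the uncoloured start.

Apply Markov's inequality and the Borel–Cantelli lemma along $x=2^k$, and use that $\min A_x$ is nondecreasing in $x$. This gives $\min A_x=O(x^{2c}\log^2x)$ almost surely. Since $S(n)\ge x$ once $n\ge\min A_x$, we obtain $\liminf\log S(n)/\log n\ge\alpha$ almost surely. This completes the proof. ∎
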